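# A short proof of the minimax rate for heteroscedastic deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaigle and Meister (2008) determined the minimax $L_2$ rate for estimating a Sobolev density when each observation has its own error distribution. We give a short, self-contained proof. The lower bound uses one auxiliary density, the ratio of the volumes of two Euclidean balls, and one change of measure. It involves no reduction to testing and none of the inequalities of Assouad, Le Cam or Fano. It holds for every Sobolev radius and every sample size, with probability exponentially close to one. The same argument gives Delaigle and Meister's inconsistency theorem for unbounded error scales, which they proved separately.

## 1. The theorem

We observe $Y_j=X_j+\varepsilon_j$ for $j=1,\dots,n$, where all the $X_j$ and $\varepsilon_j$ are independent. The $X_j$ have a common unknown density $f$. The error $\varepsilon_j$ has a known law $\mu_j$ with characteristic function $\phi_j$. The error laws may depend on $n$; we suppress this in the notation.

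Write $h^{\rm ft}(t)=\int e^{itx}h(x)\,dx$, and let $\|\cdot\|$ be the norm of $L_2(\mathbb R)$. Let $\mathcal F=\mathcal F_{\beta,C}$ be the class of probability densities satisfying
$$\int |f^{\rm ft}(t)|^2(1+t^2)^\beta\,dt\le C .$$
An estimator is any measurable function of $x$ and $Y=(Y_1,\dots,Y_n)$. The estimator of Delaigle and Meister [2] is
$$\hat f_n(x)=\frac1{2\pi}\int e^{-itx}K^{\rm ft}(t/\omega)\,\Psi(t)\,dt,$$
where
$$\Psi(t)=\frac{1}{S(t)}\sum_{j=1}^n\phi_j(-t)e^{itY_j},\qquad S(t)=\sum_{j=1}^n|\phi_j(t)|^2 .$$

We use their assumptions. The kernel satisfies:

- **(B)** $|K^{\rm ft}|\le1$, $K^{\rm ft}$ vanishes outside $[-1,1]$, and $|K^{\rm ft}(t)-1|=o(|t|^\beta)$ as $t\to0$.

For the errors, there are positive decreasing functions $\underline\varphi_j,\overline\varphi_j$, which may depend on $n$, and constants $\alpha,p,c_1>0$, $c_2\ge1$, $T\ge0$, independent of $j$ and $n$, such that:

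- **(C.1)** $P(|\varepsilon_j|\le\alpha)\ge p$.
- **(C.2)** $|\phi_j(t)|\ge\underline\varphi_j(T)$ for $|t|\le T$.
- **(C.3)** $\underline\varphi_j(t)\le|\phi_j(t)|\le\overline\varphi_j(t)$ for $t>T$.
- **(C.4)** $|\phi_j'(t)|\le\overline\varphi_j(t)$ for $t>T$.
- **(C.5)** $\underline\varphi_j(t)\ge c_1\overline\varphi_j(c_2t)$ for $t>0$.

By (C.2) and (C.3), the continuous function $S$ is positive. So $\hat f_n$ is well defined, and Condition A of [2] need not be assumed separately.

**Theorem 1.** *Let $\beta>1/2$ and $C>0$, and assume (B) and (C.1)–(C.5). Suppose that $0<m_n\uparrow\infty$ and that, for constants $C_2\ge C_1>0$ and all $n$,*
$$C_1m_n^{1+2\beta}\le\sum_{j=1}^n\overline\varphi_j(m_n)^2\le C_2m_n^{1+2\beta}.\tag{1}$$

*(a) With $\omega=m_n/c_2$,*
$$\sup_{f\in\mathcal F}E_f\|\hat f_n-f\|^2=O(m_n^{-2\beta}).$$

*(b) There is $c>0$ such that, for every $n$ and every estimator $\tilde f$,*
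$$\sup_{f\in\mathcal F}P_f\big(\|\tilde f-f\|>c\,m_n^{-\beta}\big)\ge1-2^{-\lceil m_n\rceil}.$$
*In particular, $\sup_{f\in\mathcal F}E_f\|\tilde f-f\|^2\ge\frac12c^2m_n^{-2\beta}$.*

Theorem 2.1 of [2] consists of (a) and the last assertion of (b), the latter for sufficiently large $C$.

## 2. Previous work and what is new

For identically distributed errors, lower bounds of this kind go back to Fan [5, 6]; see also Meister [7]. The only proof I know in the heteroscedastic generality above is the original one [2].

Part (a) is a routine bias–variance calculation, which we include for completeness. The substance is (b). Its proof in [2] has six stages:

1. Mix a Cauchy density with a Fejér density, and perturb the mixture along a hypercube.
2. Split the risk into frequency bands, in the manner of Assouad, obtaining a testing problem for each edge of the cube.
3. Pass from each testing problem to a product of Hellinger affinities by Le Cam's inequality.
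4. Turn the product into a sum, using logarithms and a separate uniform lower bound on each affinity.
5. Pass from Hellinger distances to $\chi^2$ distances.
6. Bound the $\chi^2$ distances by (C.1) and a weighted Plancherel identity.

The chain 3–5 is still in use, for example in Thiam's 2026 treatment of a regression analogue [8].

**The new proof** keeps stage 6 and the idea of perturbing in disjoint frequency bands, both taken from [2]. It makes two simplifications.

*One density replaces two.* In [2], the Cauchy density supplies a pointwise lower bound and the Fejér density supplies a compact spectrum. The density with the classical Pólya-type characteristic function $(1-|t|)_+^2$ has both properties. We rescale it and multiply it by a nonnegative trigonometric polynomial.

*Stages 2–5 disappear.* We draw the $N$ coefficients of the polynomial uniformly from a ball. A guess made from data independent of the coefficients is accurate with probability at most $8^{-N}$, by comparing volumes. The likelihood ratio of the true data to such independent data has second moment at most $2^N$. Cauchy–Schwarz then bounds the true success probability by $2^{-N}$. The loss is never decomposed, and every density is compared with the same reference density.

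The general principle behind the second simplification is known. Duchi and Wainwright [3] use volume ratios in a continuum Fano inequality. Chen, Guntuboyina and Zhang [1] combine small-ball probabilities with $\chi^2$ divergence. Venkataramanan and Johnson [9] derive strong converses from moments of likelihood ratios, and Esposito [4] gives a recent unified account. The contribution here is a construction for which this principle takes a few lines, and the resulting proof of Theorem 1. No result of these papers, or of [2], is assumed below.

## 3. The upper bound

Take $n$ large enough that $\omega=m_n/c_2>T$. Since $|\phi_j|$ is even, (C.2), (C.3) and (C.5) give
$$|\phi_j(t)|\ge\underline\varphi_j(\omega)\ge c_1\overline\varphi_j(m_n)\qquad(0<|t|\le\omega).$$
By (1), $S(t)\ge c_1^2C_1m_n^{1+2\beta}$ on this range. By (B), there is a constant $L$ with $|1-K^{\rm ft}(t)|\le L|t|^\beta$ for all $t\ne0$.

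The variables $e^{itY_j}$ are independent, with means $f^{\rm ft}(t)\phi_j(t)$ and variances at most $1$. Hence $\Psi(t)$ has mean $f^{\rm ft}(t)$ and variance at most $1/S(t)$. By Plancherel's identity, for $f\in\mathcal F$,
$$
\begin{aligned}
2\pi\,E_f\|\hat f_n-f\|^2
&\le\int|1-K^{\rm ft}(t/\omega)|^2|f^{\rm ft}(t)|^2\,dt+\int_{-\omega}^{\omega}\frac{dt}{S(t)}\\
&\le \frac{L^2C}{\omega^{2\beta}}+\frac{2\omega}{c_1^2C_1m_n^{1+2\beta}}
=O(m_n^{-2\beta}).
\end{aligned}
$$
This proves Theorem 1(a). ∎

## 4. The lower bound

We prove a finite-sample statement that needs only one inequality on one frequency band. Put $p_j=P(|\varepsilon_j|\le\alpha)$.

**Proposition 2.** *Fix $\beta>1/2$ and $C,\alpha,D>0$. There are a constant $c_0>0$ and probability distributions $\Pi_1,\Pi_2,\dots$ on $\mathcal F$, depending only on these four numbers, with the following property. If $N\ge1$ is an integer, every $p_j$ is positive, every $\phi_j$ is differentiable on $[N,4N]$, and*
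$$\sum_{j=1}^n\frac{|\phi_j(t)|^2+|\phi_j'(t)|^2}{p_j}\le DN^{1+2\beta}\qquad(N\le t\le4N),\tag{2}$$
*then every estimator $\tilde f$ satisfies*
$$\int P_f\big(\|\tilde f-f\|\le c_0N^{-\beta}\big)\,\Pi_N(df)\le2^{-N}.\tag{3}$$

**Proof.**

**Step 1: a ball of densities.** Let $a=\min(1,17^{-\beta}C)$ and $G(t)=(1-|t|/a)_+^2$, so that $\|G\|^2=2a/5$. Two integrations by parts give the inverse Fourier transform of $G$:
$$g(x)=\frac{2(ax-\sin ax)}{\pi a^2x^3},\qquad g(0)=\frac a{3\pi}.$$
This function is continuous and strictly positive, and $x^2g(x)\to2/(\pi a)$ as $|x|\to\infty$. It is therefore integrable, with integral $G(0)=1$, and there is $\kappa=\kappa(a,\alpha)>0$ such that
$$g(x-y)\ge\frac{\kappa}{1+x^2}\qquad(x\in\mathbb R,\ |y|\le\alpha).\tag{4}$$

Let $\Theta=\{\theta\in\mathbb R^N:|\theta|\le r\}$ be the Euclidean ball of radius $r=\delta N^{-\beta}$. The constant $\delta\in(0,\frac12]$ will be fixed in Step 2. For $\theta\in\Theta$, put
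$$f_\theta(x)=g(x)\Big(1+2\sum_{k=1}^N\theta_k\cos\big((N+2k)x\big)\Big).$$
Then $f_\theta^{\rm ft}=G+U$, where
$$U(t)=\sum_{k=1}^N\theta_k\big[G(t-N-2k)+G(t+N+2k)\big].$$
These translates of $G$ do not overlap, and they are supported in $N<|t|\le4N$. Consequently
$$\|U\|^2=2\|G\|^2|\theta|^2,\qquad \|U'\|^2=2\|G'\|^2|\theta|^2,\qquad \|f_\theta-f_\eta\|=\sqrt2\,\|g\|\,|\theta-\eta|.\tag{5}$$

Each $f_\theta$ belongs to $\mathcal F$. It is nonnegative because $2\sum_k|\theta_k|\le2\sqrt N\,r\le1$. Its integral is $G(0)+U(0)=1$. Finally,
$$\int|f_\theta^{\rm ft}|^2(1+t^2)^\beta\,dt\le2^\beta\|G\|^2+(17N^2)^\beta\cdot2\|G\|^2r^2\le17^\beta a\le C.$$
Let $\Pi_N$ be the law of $f_\theta$ when $\theta$ is uniform on $\Theta$.

**Step 2: the likelihood ratio.** Under $f_\theta$, the observation $Y_j$ has density $q_j+w_j$, where
$$q_j=g*\mu_j,\qquad w_j=(f_\theta-g)*\mu_j,\qquad \int w_j=0.$$
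By (4), $q_j(x)\ge\kappa p_j/(1+x^2)$.

Since $\phi_j(-t)=\overline{\phi_j(t)}$, inequality (2) holds on the whole support of $U$. In particular, $w_j^{\rm ft}=U\phi_j$ is Lipschitz with compact support. Plancherel's identity, applied to this function and its derivative, gives
$$
\begin{aligned}
\int\frac{w_j^2}{q_j}\le\frac1{\kappa p_j}\int(1+x^2)\,w_j^2\,dx
&=\frac1{2\pi\kappa p_j}\int\big(|U\phi_j|^2+|U'\phi_j+U\phi_j'|^2\big)\,dt\\
&\le\frac1{\pi\kappa}\int\big(U^2+U'^2\big)\,\frac{|\phi_j|^2+|\phi_j'|^2}{p_j}\,dt,
\end{aligned}
$$
where the $t$-integrals run over the support of $U$. Summing over $j$ and using (2) and (5), we obtain
$$\sum_{j=1}^n\int\frac{w_j^2}{q_j}\le MN^{1+2\beta}r^2=M\delta^2N,\qquad M=\frac{2D(\|G\|^2+\|G'\|^2)}{\pi\kappa}.$$

Fix $\delta\in(0,\frac12]$ with $M\delta^2\le\log2$. The likelihood ratio of $f_\theta$ to $g$ is $\Lambda_\theta=\prod_j\big(1+w_j(Y_j)/q_j(Y_j)\big)$. By independence, $\int w_j=0$ and $1+x\le e^x$,
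$$E_g\Lambda_\theta^2=\prod_{j=1}^n\Big(1+\int\frac{w_j^2}{q_j}\Big)\le2^N\qquad(\theta\in\Theta).\tag{6}$$

**Step 3: comparing volumes.** Consider two joint laws of $(\theta,Y)$, with $\theta$ uniform on $\Theta$ under both. Under $\mathbb P$, the data are generated from $f_\theta$. Under $\mathbb Q$, they are generated from $g$, independently of $\theta$. Thus $d\mathbb P/d\mathbb Q=\Lambda_\theta$. Let
$$A=\big\{(\theta,Y):\ \|\tilde f-f_\theta\|\le\|g\|\,r/16\big\}.$$

Fix $Y$. By (5) and the triangle inequality, any two values of $\theta$ for which $A$ occurs are within $r/8$ of each other. All such values therefore lie in a ball of radius $r/8$, whose volume is $8^{-N}$ times that of $\Theta$. By independence, $\mathbb Q(A)\le8^{-N}$. Cauchy–Schwarz and (6) now give
$$\mathbb P(A)=E_{\mathbb Q}[\mathbf 1_A\Lambda_\theta]\le\big(8^{-N}\cdot2^N\big)^{1/2}=2^{-N}.$$
This is (3), with $c_0=\delta\|g\|/16$. ∎

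**Proof of Theorem 1(b).** Take $N=\lceil m_n+T\rceil$. For $t\ge N$, conditions (C.3) and (C.4) and monotonicity bound both $|\phi_j(t)|$ and $|\phi_j'(t)|$ by $\overline\varphi_j(m_n)$. By (C.1) and (1), inequality (2) holds with $D=2C_2/p$. Since
$$\lceil m_n\rceil\le N\le\lambda m_n,\qquad \lambda=1+\frac{T+1}{m_1},$$
the claim follows from (3), with $c=c_0\lambda^{-\beta}$. ∎

This completes the proof of Theorem 1.

## 5. A by-product: unbounded error scales

Theorem 3.3(b) of [2] treats errors for which (C.1) fails. It is proved there by a second construction and a separate $L_1$ estimate. It also follows from Proposition 2, by keeping $N$ fixed.

**Corollary 3.** *Let $\phi_j(t)=\exp(-|\sigma_{j,n}t|^\gamma/2)$, where $1\le\gamma\le2$ and $\sigma_{j,n}>0$. Suppose that, for some $\omega_0>0$, the sum $\sum_{j=1}^n\exp(-(\sigma_{j,n}\omega_0)^\gamma)$ does not tend to infinity. Then, for any $\beta>1/2$ and $C>0$, no sequence of estimators satisfies $\|\tilde f_n-f\|\to0$ in probability for every $f\in\mathcal F_{\beta,C}$.*

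**Proof.** Take $\alpha=1$. The variable $\varepsilon_j/\sigma_{j,n}$ has a fixed continuous density that is positive at $0$. Hence $p_j\ge b/(1+\sigma_{j,n})$ for some $b=b(\gamma)>0$. For $t\ge1$ and $s=\sigma_{j,n}t$, the $j$th term of (2) is at most
$$b^{-1}(1+s)(1+s^{2\gamma})\,e^{-s^\gamma}\le b'e^{-(s/2)^\gamma},$$
where $b'$ depends only on $\gamma$.

The sum in the hypothesis is bounded along a subsequence. Along it, (2) therefore holds with $N=\lceil2\omega_0\rceil$ and a fixed $D$, and so does (3). Neither $\Pi_N$ nor $c_0$ depends on $n$. For a consistent sequence of estimators, dominated convergence would force the left side of (3) to tend to $1$, a contradiction. ∎

## References

[1] X. Chen, A. Guntuboyina and Y. Zhang, On Bayes risk lower bounds, *J. Mach. Learn. Res.* 17 (2016). arXiv:1410.0503.

[2] A. Delaigle and A. Meister, Density estimation with heteroscedastic error, *Bernoulli* 14 (2008), 562–579. arXiv:0805.2216.

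[3] J. C. Duchi and M. J. Wainwright, Distance-based and continuum Fano inequalities with applications to statistical estimation, arXiv:1311.2669 (2013).

[4] A. R. Esposito, Minimax quantile bounds via information measures, arXiv:2608.20857 (2026).

[5] J. Fan, On the optimal rates of convergence for nonparametric deconvolution problems, *Ann. Statist.* 19 (1991), 1257–1272.

[6] J. Fan, Adaptively local one-dimensional subproblems with application to a deconvolution problem, *Ann. Statist.* 21 (1993), 600–610.

[7] A. Meister, *Deconvolution Problems in Nonparametric Statistics*, Lecture Notes in Statistics 193, Springer, 2009.

[8] B. Thiam, Partial heteroscedastic deconvolution estimation in nonparametric regression, arXiv:2601.20341 (2026).

[9] R. Venkataramanan and O. Johnson, A strong converse bound for multiple hypothesis testing, with applications to high-dimensional estimation, *Electron. J. Stat.* 12 (2018). arXiv:1706.04410.
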